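\documentclass{amsart}
\usepackage{times,amssymb,array}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\SL{\mathrm{SL}}
\def\I{\mathcal I}
\def\Mat#1#2#3#4{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\def\SMat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title{Twisted Hecke $L$-values in cube-root time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a cusp form $f$ on $\Gamma_0(N)$. For a primitive Dirichlet character $\chi$ modulo $D$ and a point $s$ in the critical strip, put $X=D(2+|\Im s|)$, so that $L(f,\chi,s)$ has analytic conductor about $X^2$. We compute $L(f,\chi,s)$ to within $X^{-A}$ in time $O(X^{2/3+\epsilon})$ whenever $D$ is smooth, or a cube, or at most $|\Im s|^2$. The classical exponent is $1$, and Vishe obtained $5/6$ in the conductor and $7/8$ in the height. The same amount of time yields a whole family of about $X^{2/3}$ values, which is optimal up to $X^\epsilon$. For a newform and a character of bounded order, we also obtain the algebraic part of $L(f,\chi,m)/L(f,n)$ exactly.
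\end{abstract}

\maketitle

\section{Introduction and statements of results}

Fix a cusp form $f(z)=\sum_{n\ge1}a_f(n)e^{2\pi inz}$ of even weight $k$ on $\Gamma_0(N)$ with algebraic Fourier coefficients. For a primitive Dirichlet character $\chi$ modulo $D$, write
$$
 f_\chi(z)=\sum_{n\ge1}a_f(n)\chi(n)e^{2\pi inz},\qquad
 L(f,\chi,s)=\sum_{n\ge1}a_f(n)\chi(n)n^{-s}.
$$
When $f$ is a newform, the work of Manin \cite{Manin} and Shimura \cite{Shimura} shows that the values at the integers $0<s<k$ are algebraic multiples of two periods, apart from powers of $\pi$. Many questions about these algebraic numbers concern characters of large conductor. See \cite{Angdinata,FKK} for characters of fixed order and \cite{GZ,HY} for conductors that are high powers of a prime.

Fukuhara and Yang \cite{FY} gave a finite formula for a trace of the products $L(f,\chi,m)\overline{L(f,n)}$ and used it to evaluate ratios $L(f,\chi,m)/L(f,n)$ exactly. Their formula has about $D$ terms, up to a factor $D^\epsilon$. So do the formula in terms of modular symbols and the approximate functional equation. At height $T$ the latter has about $DT$ terms, which is the square root of the analytic conductor. The subject of this paper is how far below the square root one can go.

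In degree one, Hiary reached the cube root of the conductor for $\zeta(s)$, and even the exponent $4/13$ \cite{Hiary1}. He also reached the cube root for Dirichlet $L$-functions to highly powerful moduli \cite{Hiary2}. His methods depend on a fast evaluation of quadratic exponential sums, which is not available in the presence of the coefficients $a_f(n)$. In degree two, the square root was first beaten by Vishe. He computes the value at height $T$ on the critical line in time $T^{7/8+\epsilon}$ \cite{Vishe1}, and the central value of a twist of smooth conductor $D$ in time $D^{5/6+\epsilon}$ \cite{Vishe2}. In terms of the analytic conductor these exponents are $7/16$ and $5/12$.

We reach the exponent $1/3$ in degree two, in both aspects at once. As in \cite{Vishe1,Vishe2}, we start from the expression of the $L$-value as a period over a long orbit, familiar from subconvexity \cite{Venkatesh}. We also keep Vishe's idea of cutting the orbit into pieces of size $L$ and reusing the work done on similar pieces. Two further observations give the new exponent. First, a piece is essentially an eigenvector for the group that moves along it, so up to scalars there are only about $L^2$ different pieces. Second, all of them can be evaluated together in time about $L^2$, by cyclic convolutions in the conductor aspect and by a recursion on the length in the height aspect. An orbit of size $X$ then costs $X/L+L^2$.

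\begin{Notation}
We write $e(x)=e^{2\pi ix}$ and $\tau(\chi)=\sum_{a\bmod D}\chi(a)e(a/D)$. The case $D=1$ is allowed. For $s=\sigma+it$ with $0\le\sigma\le k$, we put
$$
 T=2+|t|,\qquad X=DT.
$$
Time means the number of bit operations on a random access machine, and all algorithms are deterministic. A character is specified by its values on generators of the unit groups modulo the prime powers in $D$. Implied constants may depend on $f$ and on two arbitrary positive numbers $A$ and $\epsilon$.
\end{Notation}

The following kind of factorization of the conductor is also the one used in \cite{Vishe2}.

\begin{Definition}
A divisor $R$ of $D$ is \emph{admissible} if $R=R_1R_2$ with
$$
 (R_1,D/R_1)=1,\qquad R_2^2\mid D/R_1 .
$$
Equivalently, each prime occurs in $R$ either with its full exponent in $D$ or with at most half of that exponent.
\end{Definition}

\begin{Theorem}\label{theorem 1}
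Let $R$ be an admissible divisor of $D$, and let $1\le M\le T$. Then $L(f,\chi,s)$ can be computed with an error at most $X^{-A}$ in time
\begin{equation}\label{equation: time}
 O\left(X^\epsilon\left(\frac X{RM}+(RM)^2\right)\right).
\end{equation}
In particular, time $O(X^{2/3+\epsilon})$ suffices in each of the following cases.
\begin{enumerate}
\item $D\le T^2$.
\item $D$ is a cube.
\item Every prime factor of $D$ is at most $X^{\epsilon/2}$.
\end{enumerate}
\end{Theorem}

Odlyzko and Sch\"onhage \cite{OS} showed that many neighboring values of $\zeta(s)$ can be had for the price of one Riemann--Siegel sum. There is a similar phenomenon here at the cube-root price.

\begin{Theorem}\label{theorem 2}
In time \eqref{equation: time} one can compute, each with an error at most $X^{-A}$, all the values
$$
 L(f,\chi\psi,s+im),
$$
where $\psi$ runs over the characters modulo $D/R$ for which $\chi\psi$ is primitive modulo $D$, and $m$ runs over the integers with $|m|\le T/M$.
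\end{Theorem}

This list has $\gg X^{1-\epsilon}/(RM)$ entries. When $RM\le X^{1/3}$, the time is therefore within a factor $X^{2\epsilon}$ of the length of the output, and no algorithm can do essentially better.

Finally we return to the ratios considered in \cite{FY}.

\begin{Theorem}\label{theorem 3}
Let $f$ be a newform with coefficient field $K_f$, and fix $d\ge1$. Let $0<m,n<k$ be integers with $L(f,n)\ne0$. Let $\chi$ be a primitive character modulo $D$ of order $d$ with $\chi(-1)=(-1)^{m-n}$, and let $R$ be an admissible divisor of $D$. Then
$$
 \rho(f,\chi)=\frac{\tau(\overline\chi)\,L(f,\chi,m)}{(2\pi i)^{m-n}L(f,n)}
$$
can be computed exactly, as an element of $K_f(e(1/d))$, in time $O_d(D^\epsilon(D/R+R^2))$.
\end{Theorem}

\begin{Remark}
These results fall short of a cube-root algorithm for every conductor. If $t$ is bounded and $D$ is a prime or the square of a prime, then \eqref{equation: time} gives no saving. We do not claim that $2/3$ is optimal for a single value. The bounds are asymptotic, and the algorithm has not been implemented.
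\end{Remark}

\section{Examples}

\subsection{Example 1}
Let $\chi$ be a primitive character modulo $27$ with $\chi(10)=e(1/3)$, and take $R=R_2=3$. Then $\chi(1+9y)=e(y/3)$. Grouping the residues modulo $27$ by their classes modulo $9$ gives
$$
 \tau(\overline\chi)f_\chi(z)=3\sum_{\substack{0<j<9\\3\nmid j}}\overline\chi(j)
 \sum_{jn\equiv1\bmod3}a_f(n)\,e\!\left(n\left(z+\frac j{27}\right)\right).
$$
Each inner sum is a modular form, and $z\mapsto z+1/3$ multiplies it by a cube root of unity. This extra symmetry is what keeps the tables small.

For $D=p^3$ and bounded $t$, the same grouping leaves about $p^2$ terms, to be read from a table of about $p^2$ forms. The total time is $p^{2+\epsilon}$ instead of $p^{3+\epsilon}$.

\subsection{Example 2}
Let $f=\Delta$ and $D=1$, and take $M=T^{1/3}$. Theorem \ref{theorem 2} gives all the values $L(\Delta,6+it+im)$ with $|m|\le T^{2/3}$ in time $T^{2/3+\epsilon}$. This is the same window as in Good's mean square theorem \cite{Good}.

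Now let $\chi$ be a cubic character whose conductor $D$ is a product of three distinct primes of comparable size, and take one of the primes for $R$. Theorem \ref{theorem 3} gives $\tau(\overline\chi)L(\Delta,\chi,6)/L(\Delta,6)$ exactly in time $D^{2/3+\epsilon}$.

\subsection{Table of running times}
In the table $p$ and $q$ are distinct primes, and factors $X^\epsilon$ are omitted.
$$ \extrarowheight3pt
\begin{array}{l|c|c||c} \hline\hline
\text{range} & R & M & \text{time}\\ \hline\hline
D\le T^2 & 1 & X^{1/3} & X^{2/3}\\ \hline
D\text{ smooth or a cube} & \approx D^{1/3} & T^{1/3} & X^{2/3}\\ \hline
D=p^4,\ t\text{ bounded} & p & 1 & D^{3/4}\\ \hline
D=pq,\ t\text{ bounded} & p & 1 & q+p^2\\ \hline\hline
\end{array}
$$

\section{Proof of Theorems}

\subsection{Preliminary}
We may suppose that $X$ is large. Fix $\delta>0$, small in terms of $\epsilon$, and an integer $r$ with $\delta r\ge A+3k+10$. Put
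$$
 Q=\lceil X^\delta\rceil.
$$
It is enough to prove the time bounds with $Q^{O(1)}$ in place of $X^\epsilon$, where the exponent is absolute.

We compute with $\lceil(\log X)^2\rceil$ binary places. The numbers that occur have size $X^{O(1)}$, and rounding errors are magnified by at most $X^{O(1)}$ in total, so we shall not mention them again. We call a step \emph{cheap} if it takes time $(\log X)^{O(1)}$.

Trial division factors $D$ within the allowed time, because $\sqrt D\le D/R+R^2$. Every prime $p\mid D$ divides $R$ or $D/R$, so we can also afford a table of indices modulo $p$. With these tables and the $p$-adic logarithm, each value of $\chi$ or of a local component of $\chi$ is cheap.

For a real matrix $g=\SMat abcd$ of positive determinant, set
$$
 (F|g)(z)=(\det g)^{k/2}(cz+d)^{-k}F(gz).
$$
We use the matrices
$$
 U(y)=\Mat1y01,\qquad V(y)=\Mat10y1,\qquad H(v)=\Mat{e^{v/2}}00{e^{-v/2}},
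$$
and the one-parameter subgroup
\begin{equation}\label{equation: W}
 W(x)=U(-T)H(x/T)U(T)=H(x/T)\,U\big(T(1-e^{-x/T})\big).
\end{equation}
The generator of $W$ has norm $O(1)$. Note that
\begin{equation}\label{equation: conjugation}
 H(v)U(y)H(-v)=U(e^vy),\qquad H(v)V(y)H(-v)=V(e^{-v}y).
\end{equation}

\begin{Lemma}\label{lemma: f}
There is a constant $c_0>0$ such that the following hold for $g\in\SL(2,\R)$.
\begin{enumerate}
\item $(f|g)(i)\ll\exp(-c_0\,\Im(Bgi))$ for every $B\in\SL(2,\Z)$.
\item For every real matrix $Y$ of trace zero and $0\le j\le r$,
$$
 \frac{d^j}{dv^j}\big(f|g\exp(vY)\big)(i)\ll\|Y\|^j.
$$
\item If $g$ has entries of size $X^{O(1)}$, then computing $(f|g)(i)$ is cheap.
\end{enumerate}
\end{Lemma}

\begin{proof}
There are only finitely many forms $f|B$ with $B\in\SL(2,\Z)$. Each is a cusp form with period $N$. This gives (1).

The function $(\Im z)^{k/2}|(f|g)(z)|$ is bounded independently of $g$. By Cauchy's inequality, the derivatives of $f|g$ at $i$ of order at most $r$ are then bounded independently of $g$. This gives (2) at $v=0$, and hence at every $v$.

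For (3), move $gi$ into the region $|\Re z|\le1$, $\Im z\ge1/2$ by the usual reduction algorithm, and sum $O((\log X)^2)$ terms of the Fourier series of the appropriate $f|B$. The function $(f|B)^{12}/\Delta^k$ is a fixed algebraic function of the modular invariant, defined over a number field. So the first $n$ Fourier coefficients of $f|B$ can be found in time polynomial in $n$.
\end{proof}

Let $w$ be the convolution of $r+2$ copies of the characteristic function of $[0,1]$. This B-spline is nonnegative, of class $C^r$, and supported on $[0,r+2]$. Its Fourier transform is
$$
 \widehat w(\theta)=\int_\R w(y)e^{-i\theta y}\,dy=\left(\frac{1-e^{-i\theta}}{i\theta}\right)^{r+2}.
$$
Comparing Fourier transforms gives the refinement relation
\begin{equation}\label{equation: refinement}
 w(y/Q)=\sum_{l=0}^{(r+2)(Q-1)}\kappa_l\,w(y-l),\qquad
 \sum_l\kappa_lZ^l=\frac{(1+Z+\dots+Z^{Q-1})^{r+2}}{Q^{r+1}}.
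\end{equation}
Here $\kappa_l\ge0$ and $\sum\kappa_l=Q$. Poisson summation gives, for $|\theta|\le1$,
\begin{equation}\label{equation: partition}
 \sum_{l\in\Z}e^{i\theta l}w(y-l)=\widehat w(\theta)e^{i\theta y}+O(|\theta|^{r+2}).
\end{equation}
In particular, the integer translates of $w$ sum to $1$.

\subsection{Splitting the character}
Put $E=D/R$. Then $(R_1,E)=1$ and $R_2\mid E$. Write $\chi=\chi_1\chi_2$, where $\chi_1$ has modulus $R_1$ and $\chi_2$ has modulus $ER_2$. For $b\in(\Z/R_2\Z)^\times$ define
$$
 h_b=\sum_{x\bmod R}\vartheta_b(x)\,f|P_x,\qquad
 \vartheta_b(x)=\overline\chi_1(x)e(-bx/R_2),\qquad P_x=\Mat1x0R.
$$

\begin{Lemma}\label{lemma: splitting}
For $0\le j<E$ with $(j,E)=1$, let $g_j=H(\log R)U(R_1j/D)$. There are roots of unity $c_j$ and units $b_j$ modulo $R_2$, each cheap to compute, such that
\begin{equation}\label{equation: splitting}
 \tau(\overline{\chi\psi})f_{\chi\psi}=\sum_jc_j\,\overline\psi(R_1j)\;h_{b_j}|g_j
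\end{equation}
and
\begin{equation}\label{equation: Gauss}
 \tau(\overline{\chi\psi})=\sum_jc_j\,\overline\psi(R_1j)\,e(R_1j/D)\sum_{x\bmod R}\vartheta_{b_j}(x)e(x/R)
\end{equation}
for every character $\psi$ modulo $E$ with $\chi\psi$ primitive modulo $D$.
\end{Lemma}

\begin{proof}
Since $ER_2\mid E^2$, the map $y\mapsto\chi_2(1+Ey)$ is an additive character modulo $R_2$, say $e(\ell y/R_2)$. The integer $\ell$ is prime to $R_2$ because $\chi_2$ is primitive.

The numbers $a=R_1j+Ex$, with $0\le j<E$ and $x$ modulo $R$, form a complete residue system modulo $D$. We have $\chi(a)=0$ unless $(j,E)=1$. In that case let $b_j\equiv\ell(R_1j)^{-1}\bmod R_2$ and $c_j=\overline\chi_1(E)\overline\chi_2(R_1j)$. Then
$$
 \overline{\chi\psi}(a)=c_j\,\overline\psi(R_1j)\,\vartheta_{b_j}(x).
$$
This proves \eqref{equation: Gauss}. Moreover $P_xg_j$ is a positive scalar multiple of $U(a/D)$. So \eqref{equation: splitting} follows from the identity
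$\tau(\overline{\chi\psi})f_{\chi\psi}=\sum_a\overline{\chi\psi}(a)f|U(a/D)$.
\end{proof}

The forms $h_b$ are modular for $\Gamma(NR)$, which has index about $R^3$. We now show that, all together, they have only about $R^2$ translates up to scalars. Let
$$
 \Gamma=\left\{\Mat\alpha\beta\gamma\eta\in\SL(2,\Z):\ NR\mid\gamma,\ R_1\mid\beta\right\}.
$$

\begin{Lemma}\label{lemma: transformation}
For $B=\SMat\alpha\beta\gamma\eta\in\Gamma$ we have
$h_b|B=\overline\chi_1(\alpha)^2e(b\alpha\beta/R_2)\,h_{b\alpha^2}$.
\end{Lemma}

\begin{proof}
We have
$$
 P_xBP_{x'}^{-1}=\Mat{\alpha+x\gamma}{(\beta+x\eta-x'(\alpha+x\gamma))/R}{R\gamma}{\eta-\gamma x'}.
$$
Since $\alpha\eta\equiv1\bmod R$, this lies in $\Gamma_0(N)$ when $x\equiv\alpha^2x'-\alpha\beta\bmod R$. In that case $f|P_xB=f|P_{x'}$ and
$\vartheta_b(x)=\overline\chi_1(\alpha)^2e(b\alpha\beta/R_2)\vartheta_{b\alpha^2}(x')$. Now sum over $x'$.
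\end{proof}

A coset $\Gamma B$ is determined by the bottom row of $B$ in $\mathbb P^1(\Z/NR\Z)$ together with its top row in $\mathbb P^1(\Z/R_1\Z)$. Hence there are $O(RR_1Q)$ cosets. We list them by applying generators of $\SL(2,\Z)$ modulo $NR$, and we lift them to representatives with entries of size $X^{O(1)}$. The identity represents $\Gamma$ itself. After this, identifying the coset of a matrix with entries of size $X^{O(1)}$ is cheap.

Let $\I$ be the set of pairs $\iota=(b,B')$, where $b$ is a unit modulo $R_2$ and $B'$ is one of the representatives. Thus
$$
 |\I|\ll R^2Q.
$$
We abbreviate $(b,1)$ to $b$, and we put
$$
 \varphi_\iota(g)=(h_b|B'g)(i)\qquad(g\in\SL(2,\R)).
$$

For $B\in\SL(2,\Z)$, write $B'B=B_0B''$ with $B_0\in\Gamma$ and $B''$ a representative. Set $\iota B=(b\alpha^2,B'')$, where $\alpha$ is the upper left entry of $B_0$. This is a right action of $\SL(2,\Z)$ on $\I$. By Lemma \ref{lemma: transformation},
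\begin{equation}\label{equation: automorphy}
 \varphi_\iota(Bg)=\zeta(\iota,B)\,\varphi_{\iota B}(g)
\end{equation}
for a root of unity $\zeta(\iota,B)$. Both $\iota B$ and $\zeta(\iota,B)$ are cheap when $B$ has entries of size $X^{O(1)}$.

For each $x$, Hermite reduction gives
\begin{equation}\label{equation: Hermite}
 P_xB'=B_x\Mat{R/d_x}{y_x}0{d_x},\qquad B_x\in\SL(2,\Z),\quad d_x\mid R,\quad 0\le y_x<d_x.
\end{equation}
The triangular factor divides imaginary parts by at most $R$. Lemma \ref{lemma: f} therefore gives, for $0\le j\le r$,
\begin{equation}\label{equation: bounds}
 \varphi_\iota(g)\ll R\exp\big(-c_0\Im(gi)/R\big),\qquad
 \frac{d^j}{dv^j}\varphi_\iota(g\exp(vY))\ll R\|Y\|^j.
\end{equation}

\subsection{All translates at one point}
Each $\varphi_\iota(g)$ is a sum of $R$ terms. Nevertheless the whole collection can be computed at nearly unit cost per entry.

\begin{Lemma}\label{lemma: all at once}
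If $g$ has entries of size $X^{O(1)}$, then the numbers $\varphi_\iota(g)$, for all $\iota\in\I$, can be computed in total time $O(R^2Q^3)$.
\end{Lemma}

\begin{proof}
We first show that $U(1)$ has $O(RQ)$ orbits on $\I$. The orbits of $\SL(2,\Z)$ on $\I$ correspond to the classes of units modulo $R_2$ up to squares, so there are at most $2\sigma_0(R_2)$ of them. Here $\sigma_0$ counts divisors. Each of these orbits contains an index $b$, whose stabilizer contains
$$
 \Gamma'=\{B\in\Gamma:\ \alpha\equiv1\bmod R_2\}.
$$
So it suffices to count the double cosets $\Gamma'\backslash\SL(2,\Z)/U(\Z)$. These are the orbits of $\Gamma'$ on primitive columns $(v_1,v_2)^{\mathrm t}\in\Z^2$.

Replacing the condition $NR\mid\gamma$ by $R\mid\gamma$ enlarges $\Gamma'$ by a bounded index. The larger group contains $\Gamma(R)$, so its orbits can be counted modulo $R$. Its image is the product of the diagonal group modulo $R_1$ and the upper unipotent group modulo $R_2$. The first factor acts freely on primitive columns, and hence has at most $R_1^2/\phi(R_1)$ orbits. The second has at most
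$$
 \sum_{v_2\bmod R_2}(v_2,R_2)\le R_2\,\sigma_0(R_2)
$$
orbits. The bound $O(RQ)$ follows.

Choose one $\iota=(b,B')$ in each orbit of $U(1)$. The matrix $U(NR)$ acts trivially on $\I$. By \eqref{equation: automorphy}, it is therefore enough to compute $\varphi_\iota(U(m)g)$ for $0\le m<NR$.

Sort the residues $x$ according to the divisor $d=d_x$ and the coset $\Gamma_0(N)B_x$ in \eqref{equation: Hermite}. There are $O(\sigma_0(R))$ classes. For one class, put
$$
 G(y)=\left(f\,\Big|\,B_x\Mat{R/d}y0d g\right)(i)\qquad(y\in\Z).
$$
This function depends only on the class, it has period $Nd$, and each of its values is cheap. The class contributes
$$
 \sum_x\vartheta_b(x)\,G(y_x+mR/d)
$$
to $\varphi_\iota(U(m)g)$. For all $m$ these sums are entries of a single cyclic convolution of length $Nd$, which the fast Fourier transform computes in time $O(RQ)$. Summing over the classes and the orbits gives the lemma.
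\end{proof}

\subsection{Integrals over arcs}
Put
$$
 \nu=(s-k/2)/T,
$$
so that $\nu\ll1$ and $|\Re\nu|\le k/(2T)$. For $1\le L\le T$ and $\iota\in\I$, define
$$
 \Phi_{\iota,L}(g)=\int_\R\varphi_\iota(gW(x))\,e^{\nu x}\,w(x/L)\,dx.
$$
These functions also satisfy \eqref{equation: automorphy}. We show that each of them is determined, to high accuracy, by about $L^2$ tabulated values per index.

The set
$$
 \mathcal U=\{V(\alpha)H(\beta)U(y):\ |\alpha|,|\beta|,|y|<1/4\}
$$
is an open neighborhood of the identity in $\SL(2,\R)$. Let $\mathcal S$ be the set of $g$ with $|\Re gi|\le1$ and $1/2\le\Im gi\le X^3$. By the Iwasawa decomposition and \eqref{equation: conjugation}, there is a fixed compact set $\mathcal K$ such that $\mathcal S$ is covered by the sets $H(j)\mathcal K$, with $j$ an integer and $0\le j\le3\log X$. Cover $\mathcal K$ by finitely many left translates of $\mathcal U$. We obtain an explicit set $\mathcal C$ of $O(\log X)$ matrices with
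$$
 \mathcal S\subset\bigcup_{C\in\mathcal C}C\,\mathcal U.
$$

For $C\in\mathcal C$ and $(\alpha,\beta,\xi)\in[-1,1]^3$, put
$$
 g_{C,L}(\alpha,\beta,\xi)=C\,H(-\log L)\,V(\alpha/L)\,H(\beta)\,W(L\xi).
$$
We call this matrix an \emph{$L$-node} if $QL\alpha$, $QL\beta$ and $Q\xi$ are integers. There are $O(L^2Q^3\log X)$ such nodes. The \emph{$L$-table} consists of the values of all the functions $\Phi_{\iota,L}$ at all $L$-nodes.

\begin{Lemma}\label{lemma: lookup}
Suppose that the $L$-table is known with errors $O(RLQ^{-r})$. Then, for every $\iota$ and every $g$ with entries of size $X^{O(1)}$, it is cheap to compute $\Phi_{\iota,L}(g)$ with an error $O(RLQ^{-r})$.
\end{Lemma}

\begin{proof}
Find $B\in\SL(2,\Z)$ such that $g'=B^{-1}gH(\log L)$ satisfies $|\Re g'i|\le1$ and $\Im g'i\ge1/2$. By \eqref{equation: automorphy} we may assume that $B=1$, so that $g=g'H(-\log L)$.

Suppose first that $\Im g'i>X^3$. For $x\ll L$, formula \eqref{equation: W} shows that $H(-\log L)W(x)i$ has real part $O(1)$ and imaginary part $\asymp1/L$. Its hyperbolic distance from $i$ is thus at most $\log L+O(1)$. It follows that $\Im(gW(x)i)\gg X^3/L$. Since $RL\le X$, the first bound in \eqref{equation: bounds} shows that we may return the value $0$.

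Otherwise $g'\in\mathcal S$, and we can write $g'=CV(\alpha)H(\beta')U(y)$ with $C\in\mathcal C$ and $|\alpha|,|\beta'|,|y|<1/4$. By \eqref{equation: conjugation},
$$
 g=C\,H(-\log L)\,V(\alpha/L)\,H(\beta')\,U(Ly).
$$
Define $\xi$ by $T(1-e^{-L\xi/T})=Ly$, and put $\beta=\beta'-L\xi/T$. As $L\le T$, we have $|\xi|\le1/3$ and $|\beta|\le7/12$. Formula \eqref{equation: W} gives $g=g_{C,L}(\alpha,\beta,\xi)$.

Now consider, on the cube $[-1,1]^3$, the function
\begin{align*}
 \Psi(\alpha,\beta,\xi)&=e^{\nu L\xi}\,\Phi_{\iota,L}\big(g_{C,L}(\alpha,\beta,\xi)\big)\\
 &=\int_\R\varphi_\iota\big(CH(-\log L)V(\alpha/L)H(\beta)W(x)\big)\,e^{\nu x}\,w(x/L-\xi)\,dx.
\end{align*}
On the support of the integrand we have $x\ll L$. So $|e^{\nu x}|\asymp1$, and $W(x)=H(v)U(y')$ with $v\ll1$ and $y'\ll L$.

A derivative in $\beta$ differentiates $\varphi_\iota$ on the right along the matrix
$$
 W(x)^{-1}\Mat{1/2}00{-1/2}W(x)=\Mat{1/2}{y'}0{-1/2}.
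$$
A derivative in $\alpha$ differentiates it along
$$
 \frac1L\,\big(H(\beta)W(x)\big)^{-1}\Mat0010H(\beta)W(x).
$$
Both matrices have norm $O(L)$. A derivative in $\xi$ falls only on $w$. By \eqref{equation: bounds},
$$
 \partial_\alpha^r\Psi\ll RL\cdot L^r,\qquad
 \partial_\beta^r\Psi\ll RL\cdot L^r,\qquad
 \partial_\xi^r\Psi\ll RL.
$$

Apply Lagrange interpolation at the $r$ nearest grid points in each of the three variables in turn. These points lie in the cube, since $Q$ is large. The spacings are $1/(QL)$, $1/(QL)$ and $1/Q$, so each remainder is $O(RLQ^{-r})$. The interpolation weights are $O(1)$, so the errors in the table contribute the same amount. Only $r^3$ entries of the table are used. Finally, divide by $e^{\nu L\xi}$, whose absolute value is $\asymp1$.
\end{proof}

\begin{Lemma}\label{lemma: table}
Let $L\le T$ be a power of $Q$. The $L$-table can be computed with errors $O(RLQ^{-r})$ in time $R^2L^2Q^{O(1)}$.
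\end{Lemma}

\begin{proof}
Let $L=1$. By \eqref{equation: bounds}, the integrand of $\Phi_{\iota,1}(g)$ is a $C^r$ function supported on $[0,r+2]$ whose $r$th derivative is $O(R)$. Poisson summation shows that its Riemann sum with step $1/Q$ differs from the integral by $O(RQ^{-r})$. So we need the values of all the $\varphi_\iota$ at $O(Q^4\log X)$ points, and Lemma \ref{lemma: all at once} supplies them.

To pass from $L$ to $QL\le T$, use \eqref{equation: refinement}. It gives the exact identity
$$
 \Phi_{\iota,QL}(g)=\sum_l\kappa_l\,e^{\nu lL}\,\Phi_{\iota,L}(gW(lL)).
$$
There are $O(Q)$ terms, and $\sum_l\kappa_l|e^{\nu lL}|\ll Q$. By Lemma \ref{lemma: lookup}, each entry of the $QL$-table therefore costs $O(Q)$ cheap steps and has an error $O(RQL\cdot Q^{-r})$. The number of entries is $R^2(QL)^2Q^{O(1)}$.

The recursion has at most $1/\delta$ steps, so the implied constants stay bounded.
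\end{proof}

\subsection{Proof of Theorem \ref{theorem 1}}
Conjugating $s$, $\chi$ and the coefficients of $f$ if necessary, we may assume that $t\le0$. The argument below, like the lemmas above, uses only $-2T\le t\le0$. At the cost of a factor $Q$ in the time, we may also assume that $M$ is a power of $Q$.

Consider the integral along a ray
$$
 J(\chi,s)=\int_0^\infty f_\chi\big(y(T+i)\big)\,y^{s-1}\,dy.
$$
Apply Lemma \ref{lemma: f}(1) with $B=1$, and also with a matrix $B$ that sends $a/D$ to $\infty$. This gives
\begin{equation}\label{equation: decay}
 y^{k/2}\left|f\left(\frac aD+y(T+i)\right)\right|
 \ll\exp\left(-c_0\max\left(y,\frac1{2X^2y}\right)\right)
\end{equation}
for every integer $a$. Hence $J(\chi,s)$ is entire in $s$. Termwise integration for large $\sigma$, followed by analytic continuation, yields
\begin{equation}\label{equation: L and J}
 L(f,\chi,s)=\frac{(2\pi(1-iT))^s}{\Gamma(s)}\,J(\chi,s).
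\end{equation}
Since $t\le0$, we have $|(1-iT)^s|\ll T^\sigma e^{-|t|\arctan T}$. Also $|t|(\pi/2-\arctan T)\le2$. By Stirling's formula, the factor in front of $J$ is therefore $O(T^{k+1})$, and it is cheap to compute.

Substitute $y=e^{x/T}$. Since $U(T)W(x)=H(x/T)U(T)$, we obtain
$$
 J(\chi,s)=\frac1T\int_\R\big(f_\chi|U(T)W(x)\big)(i)\,e^{\nu x}\,dx.
$$
Insert \eqref{equation: splitting} with $\psi$ principal, and the partition of unity $\sum_lw(x/M-l)=1$. The result is
\begin{equation}\label{equation: main}
 \tau(\overline\chi)J(\chi,s)=\sum_j\sum_{l\in\Z}S_{j,l},\qquad
 S_{j,l}=\frac{c_je^{\nu lM}}T\,\Phi_{b_j,M}\big(g_jU(T)W(lM)\big).
\end{equation}

By \eqref{equation: decay}, the range $|x|>3T\log X$ contributes less than any fixed power of $1/X$. We therefore keep only the terms with
$$
 |l|M\le3T\log X+(r+2)M.
$$
There are $O(X(RM)^{-1}\log X)$ remaining pairs $(j,l)$. For these, $e^{\nu lM}\ll X^{3k/2}$, and the matrices in \eqref{equation: main} have entries of size $X^{O(1)}$.

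Compute the $M$-table by Lemma \ref{lemma: table}, and then each $S_{j,l}$ by Lemma \ref{lemma: lookup}. Compute $\tau(\overline\chi)$ from \eqref{equation: Gauss}. This takes $O(R^2+E)$ cheap steps, because the inner sum depends only on $b_j$. Since $|\tau(\overline\chi)|\ge1$, the resulting error in \eqref{equation: L and J} is $O(X^{5k/2+4}Q^{-r})$. By our choice of $r$, this is less than $X^{-A}$ for large $X$. The total time is
$$
 Q^{O(1)}\left(\frac X{RM}+R^2M^2\right),
$$
which proves \eqref{equation: time}.

It remains to choose the parameters. In case (1) take $R=1$ and $M=X^{1/3}$, which is at most $T$. In case (2) take $R=D^{1/3}$ and $M=T^{1/3}$. In case (3), write $D=\prod p^{e_p}$ and put
$$
 D_0=\prod_{e_p=1}p\prod_{e_p\ge2}p^{\lfloor e_p/2\rfloor}.
$$
Then $D_0\ge D^{1/3}$, and every divisor of $D_0$ is admissible. Multiplying in one prime at a time, we find $R\mid D_0$ with $D^{1/3}X^{-\epsilon/2}\le R\le D^{1/3}$. Take $M=T^{1/3}$ and apply \eqref{equation: time} with $\epsilon/2$ in place of $\epsilon$.
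\qed

\subsection{Proof of Theorem \ref{theorem 2}}
We keep $T$ fixed throughout. All the points $s+im$ have imaginary part in $[-2T,2T]$, and by conjugation it suffices to treat those with imaginary part at most $0$. Divide these into $O(Q)$ blocks of length at most $T/(QM)$, and treat each block separately. After renaming $s$, we may assume that $0\le m\le T/(QM)$. Replace $M$ by the largest power of $Q$ not exceeding it. Then
$$
 \theta_m=mM/T\le1/Q.
$$

Passing from $s$ to $s+im$ multiplies $e^{\nu x}$ by $e^{i\theta_mx/M}$. Repeat the derivation of \eqref{equation: main}, now using \eqref{equation: splitting} for general $\psi$ and \eqref{equation: partition} with $\theta=\theta_m$. By \eqref{equation: decay}, the integral of the absolute value of the integrand is $O(X^{k+2})$. Since $|\widehat w(\theta_m)|\asymp1$, we get
$$
 \tau(\overline{\chi\psi})J(\chi\psi,s+im)
 =\frac1{\widehat w(\theta_m)}\sum_{j,l}\overline\psi(R_1j)\,e^{imlM/T}S_{j,l}
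 +O(X^{k+2}Q^{-r}).
$$
The numbers $S_{j,l}$ do not depend on $\psi$ or $m$. We compute them once, as in the proof of Theorem \ref{theorem 1}.

For fixed $j$, the identity $2ml=m^2+l^2-(m-l)^2$ turns the sums over $l$, for all $m$, into one convolution of length $O(TM^{-1}\log X)$. This is Bluestein's device \cite{Bluestein}. For fixed $m$, the sums over $j$, for all $\psi$, form one Fourier transform on $(\Z/E\Z)^\times$. So do the Gauss sums \eqref{equation: Gauss}. With fast Fourier transforms, all of this takes time $Q^{O(1)}ET/M=Q^{O(1)}X/(RM)$.

Formula \eqref{equation: L and J} now gives all the required values, with the same error bound as before.
\qed

\subsection{Proof of Theorem \ref{theorem 3}}
In terms of periods,
$$
 \rho(f,\chi)=(-1)^{m-n}\frac{(n-1)!}{(m-1)!}\cdot
 \frac{\displaystyle\sum_{a\bmod D}\overline\chi(a)\int_{a/D}^{i\infty}f(z)(z-a/D)^{m-1}\,dz}
 {\displaystyle\int_0^{i\infty}f(z)z^{n-1}\,dz}.
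$$
By the parity hypothesis, the modular symbols in the numerator and the denominator have the same sign under the reflection $z\mapsto-\overline z$.

We use the theorem of Manin and Shimura \cite{Manin,Shimura} in the following form. Consider the integrals of $f$ between cusps against polynomials in $\Z[z]$ of degree at most $k-2$. After division by a period $\omega_f^\pm$, their parts of sign $\pm$ lie in a fixed fractional ideal of $K_f$. The periods can be chosen so that these quotients commute with Galois conjugation of $f$.

Put $K=K_f(e(1/d))$. It follows that there is a positive integer $c$, depending only on $f$, such that $cD^{k-2}\rho(f,\chi)$ is an algebraic integer of $K$. It also follows that, for every embedding $\varsigma$ of $K$ into $\mathbb C$, we have $L(f^\varsigma,n)\ne0$ and
$$
 \rho(f,\chi)^\varsigma=\rho(f^\varsigma,\chi^\varsigma).
$$

Fix an integral basis of $K$. The coordinates of $cD^{k-2}\rho(f,\chi)$ in this basis are rational integers, and they are fixed linear combinations of its $[K:\Q]$ conjugates.

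Apply Theorem \ref{theorem 1} to each pair $(f^\varsigma,\chi^\varsigma)$, with $s=m$, $M=1$ and $A=k+1$. The Gauss sums are computed along the way. The fixed numbers $L(f^\varsigma,n)$ are cheap, since they are given by exponentially convergent series. We thus know each coordinate with an error $O(1/D)$. For large $D$, rounding recovers it exactly, and the finitely many remaining characters can be stored in advance.
\qed

\end{document}
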